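\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title{The equation of a quartic with a three-divisible set of cusps:
a short proof and a missing case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Rams' determinantal equation of a quartic surface with a
three-divisible set of cusps from the adjugate of a $2\times 2$ matrix.
His theorem holds exactly when no three of the six cusps are collinear.
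We show that the remaining case occurs, and find its equation.
\end{abstract}

\section{Introduction}

This note gives a short proof of the classification of quartics
$Y\subset\PP_3(\CC)$ that carry a three-divisible set of cusps.

By a \emph{cusp} we mean an $A_2$-point, with local equation $xy=z^3$. On the
minimal resolution $\pi:X\to Y$, a cusp $P_i$ is replaced by two $(-2)$-curves
$E_i'$, $E_i''$. A non-empty set of cusps is \emph{three-divisible} if, for some
labelling of these curves, $\sum(E_i'+2E_i'')$ lies in $3\operatorname{Pic}(X)$.
On a quartic such a set has six elements (\cite{bar1}, \cite{tan}).

The main theorem of Rams \cite[Thm~4.1]{rams} asserts that $Y$ then has the
equation
$$
\det\begin{bmatrix} S & Q_{12}\\ Q_{21} & Q_{22}-S\end{bmatrix}=0 .
$$
Here the quadrics $Q_{ij}$ define a twisted cubic or three concurrent lines, and
the smooth quadric $S$ cuts out the six cusps on that curve. The proof starts
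from two contact cubics $S',S''$ constructed by Barth and Rams \cite{br1}. It
uses the fact that the sextic $S'S''-S^3$ is non-zero and splits into $Y$ and a
residual quadric. The equation is then extracted by restricting to this quadric,
which a priori may be smooth, a cone, a pair of planes or a double plane. We know
of no other proof. For a recent use of contact cubics on quintics see \cite{bori}.

\emph{As stated in \cite{rams}, the theorem is false.} The quartic
$$
x_1(x_2^3-x_0^3)+x_0(x_3^3-x_1^3)=0
$$
has a three-divisible set with three cusps on each of two skew lines, and it has
no equation of the above form (Sect.~\ref{examples}). We prove every assertion of
the theorem when no three of the six cusps are collinear. This condition is also
necessary, and we determine the equation when it fails
(Theorem~\ref{main}). Rams' corollary, that the locus of quartics with
three-divisible sets is irreducible, remains true. All references to \cite{rams}
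are to the arXiv version; we have not compared it with the journal version.

Our proof needs no contact cubics, no sextic and no residual quadric. Away from
the skew-line case, a three-divisible set gives two elliptic pencils. We express
the products of sections of one pencil through the sections of the other. The
coefficients form a $2\times2$ matrix of linear forms, and its adjugate does the
same job with the two pencils exchanged. Commutativity of multiplication then
leaves only four linear forms, and the determinant of the matrix gives the $Q_{ij}$.

The two linear systems, and their study by Riemann--Roch and by the degree of
their moving curves, are taken from \cite{rams} and \cite{br1}. The proof of
\cite[Lemma~2.1]{br1} allows for a fixed line in these systems, but does not
examine that case. Lemma~\ref{trick} is the classical base-point-free pencil
trick. The idea of reading the four coefficients of a binary cubic off a
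multiplication table is familiar from triple covers \cite{mir} and from ideal
classes of order three \cite{bha}. The proof of Theorem~\ref{main} quotes no
result from these papers and uses only textbook facts about surfaces. The ground
field is $\CC$.

\section{Three-divisible sets and elliptic pencils}\label{pencils}

Let $Y\subset\PP_3$ be a quartic with only rational double points; in \cite{rams}
all of them are assumed to be cusps. Its minimal resolution $X$ is a K3 surface.
Put $H:=\pi^*\OO_Y(1)$. Since $Y$ is a normal quartic, the sections of $H$ and
$2H$ are the linear and the quadratic forms on $\PP_3$. We call a divisor on $X$
\emph{exceptional} if it is an integral combination of curves contracted by $\pi$.

Fix a three-divisible set $\{P_1,\dots,P_6\}$, put $E':=\sum_1^6E_i'$ and
$E'':=\sum_1^6E_i''$, and write $E'+2E''\sim3\LL'$. Define
$$
\LL'':=E'+E''-\LL',\qquad A:=H-\LL',\qquad B:=H-\LL''.
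$$
Then $3\LL''\sim 2E'+E''$, so exchanging $E'$ with $E''$ exchanges $A$ with $B$.
One computes
\begin{gather}
(\LL')^2=-4,\quad A^2=0,\quad A.H=4,\quad A.E_i'=0,\quad A.E_i''=1,
\label{numbers}\\
H+A-2B\sim E',\qquad H+B-2A\sim E''. \label{classes}
\end{gather}
The class $A$ is orthogonal to the remaining exceptional curves. Moreover, for
$i=1,\dots,6$ and every exceptional divisor $Z$,
\begin{equation}\label{modthree}
\LL'.(E_i'-E_i'')=1,\qquad Z.(E_i'-E_i'')\equiv0 \pmod 3 .
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma~1.1]{br1}}]\label{vanishing}
All cohomology groups of $\LL'$ and $\LL''$ vanish.
\end{lemma}

\begin{proof}
Since $H.\LL'=0$, an effective divisor in the class $\pm\LL'$ would be
exceptional, contrary to (\ref{modthree}). Hence $h^0(\LL')=h^2(\LL')=0$.
Riemann--Roch gives $\chi(\LL')=0$, so $h^1(\LL')=0$. The same holds for $\LL''$
by symmetry.
\end{proof}

\begin{lemma}\label{moving}
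Let $|D|$ be a linear system on $X$ of positive dimension, without fixed
components, and with $D.H\le4$. Then a very general member $C$ is reduced and
irreducible, $C^2\ge0$, and $\pi(C)$ is a quartic or a plane cubic.
\end{lemma}

\begin{proof}
A $(-2)$-curve is determined by its class, so there are only countably many, and
a very general member contains none. Each of its components therefore has
non-negative square and positive arithmetic genus. Such a component maps
birationally onto a curve which cannot be a line, a conic or a twisted cubic. As
$D.H\le4$, there is only one component, and it has multiplicity one.
\end{proof}

\begin{lemma}\label{dichotomy}
One of the following holds.
\begin{enumerate}
\item[\rm(a)] Both $|A|$ and $|B|$ are pencils without base points, and each
contains a smooth irreducible curve of genus one.
\item[\rm(b)] There are independent linear forms $L',L'',F',F''$ and a quadratic
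form $R$ such that $Y$ is given by
\begin{equation}\label{skew}
(L')^3F''+(L'')^3F'+F'F''R=0 .
\end{equation}
Each of the skew lines $L'=F'=0$ and $L''=F''=0$ contains three of the $P_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to show that either $|A|$ is as in (a), or (b) holds.
Riemann--Roch and (\ref{numbers}) give $h^0(A)\ge2$. Write $A\sim C+Z$, where $Z$
is the fixed part and $C$ is as in Lemma~\ref{moving}.

\smallskip\noindent
\emph{Case 1: $\pi(C)$ is a quartic.} Then $Z$ is exceptional and
$$0\le C^2=-2A.Z+Z^2\le Z^2 ,$$
so $Z=0$ by negative definiteness. Since $C^2=0$, a section of $A$ which does not
vanish identically on $C$ has no zero on $C$. Hence $|A|$ has no base points and
$h^0(A)=2$. By Bertini's theorem we may take $C$ smooth, and its genus is one.

\smallskip\noindent
\emph{Case 2: $\pi(C)$ is a plane cubic.} Then $\pi_*Z$ is a line $l'$. Let $l''$
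be the line residual to $\pi(C)$ in its plane. Denoting proper transforms by the
same letters, we have
\begin{equation}\label{twolines}
\LL'=H-A\sim l''-l'+(\text{exceptional divisor}).
\end{equation}
By (\ref{modthree}), every $P_i$ lies on $l'\cup l''$. A line contains at most
three singular points of $Y$, because the singular locus is finite and is defined
by cubics. So the two lines are distinct, each contains three of the $P_i$, and
no singular point of $Y$ lies on both.

Multiplying (\ref{twolines}) by three gives $3l'+Z'\sim3l''+Z''$, where $Z',Z''$
are effective exceptional divisors without common components. The system
$|3l'+Z'|$ thus has no fixed components. By Lemma~\ref{moving}, the Weil divisors
$3l'$ and $3l''$ on $Y$ are linearly equivalent to a plane cubic. Let $m$ be the
line residual to that cubic. Then $3l'+m$ and $3l''+m$ are cut out by two distinct
planes $F'=0$ and $F''=0$, which meet along $m$. Therefore the equation $f$ of $Y$
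satisfies
$$
f\equiv(L')^3F''\pmod{F'},\qquad f\equiv(L'')^3F'\pmod{F''},
$$
for linear forms $L',L''$ with $l'=\{L'=F'=0\}$ and $l''=\{L''=F''=0\}$. This
gives (\ref{skew}). A common zero of the four forms would be a singular point of
(\ref{skew}) lying on both lines, so the forms are independent.
\end{proof}

\section{The equation of the quartic}\label{equation}

Throughout this section we are in case (a) of Lemma~\ref{dichotomy}. By
(\ref{classes}) there are sections
$$
e'\in H^0(H+A-2B),\qquad e''\in H^0(H+B-2A)
$$
with divisors $E'$ and $E''$. Put $e:=e'e''$. For $a\in H^0(A)$ and $b\in H^0(B)$,
the product $eab$ is a section of $2H$, that is, a quadratic form. We write bases
of $H^0(A)$ and $H^0(B)$ as columns $\va=(a_0,a_1)^T$ and $\vb=(b_0,b_1)^T$.

\begin{lemma}\label{trick}
Every section of $H+B$ equals $u_0b_0+u_1b_1$ for unique linear forms $u_0,u_1$.
The same holds for $H+A$ and $a_0,a_1$.
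\end{lemma}

\begin{proof}
Since $b_0,b_1$ have no common zero, they define an exact sequence
$$
0\to\OO_X(H-B)\to\OO_X(H)^{\oplus2}\to\OO_X(H+B)\to0 .
$$
Apply Lemma~\ref{vanishing} to $H-B=\LL''$. The second claim is symmetric.
\end{proof}

Thus for each $a\in H^0(A)$ there is a unique $2\times2$ matrix $M(a)$ of linear
forms such that
\begin{equation}\label{table}
M(a)\,\vb=e''a\,\va .
\end{equation}
It depends linearly on $a$. So does its adjugate $M(a)^*$, because the matrix has
size two.

\begin{lemma}\label{adjugate}
There is an isomorphism $\lambda:H^0(A)\to H^0(B)$ such that
\begin{equation}\label{dual}
M(a)^*\,\va=e'\lambda(a)\,\vb\qquad\text{and}\qquad\det M(a)=e\,a\,\lambda(a).
\end{equation}
If the bases are changed to $g\va$, $h\vb$, then $\lambda$ is multiplied by
$\det g/\det h$.
\end{lemma}

\begin{proof}
Put $\vv=(v_0,v_1)^T:=M(a)^*\va$. Multiplying (\ref{table}) by $M(a)^*$ gives
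$$
\det M(a)\;\vb=e''a\,\vv .
$$
Hence $v_0/b_0=v_1/b_1$. This is a regular section of $H+A-B$, since $b_0,b_1$
have no common zero. As $(H+A-B).E_i'=-1$, it vanishes along $E'$. So it equals
$e'\lambda(a)$ with $\lambda(a)\in H^0(B)$, and both formulas (\ref{dual}) follow.

The first formula shows that $\lambda$ is linear. If $\lambda(a)=0$, then
$M(a)^*=0$ by Lemma~\ref{trick}, so $a=0$ by (\ref{table}). Thus $\lambda$ is an
isomorphism. The change of bases replaces $M(a)$ by $gM(a)h^{-1}$, so the last
claim follows from the second formula.
\end{proof}

For linear forms $L',L'',F',F''$ we put, as in \cite{rams},
$$
Q_{12}:=L'F''-(L'')^2,\qquad Q_{21}:=L''F'-(L')^2,\qquad Q_{22}:=F'F''-L'L''.
$$

\begin{proposition}\label{products}
There are bases $\va,\vb$, linear forms $L',L'',F',F''$ and a smooth quadric $S$
such that
\begin{equation}\label{rankone}
\begin{bmatrix} S & Q_{12}\\ Q_{21} & Q_{22}-S\end{bmatrix}
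= e\begin{bmatrix} a_0b_1 & a_1b_1\\ a_0b_0 & a_1b_0\end{bmatrix}.
\end{equation}
\end{proposition}

\begin{proof}
We first choose the bases. Let $a_0$ define a smooth irreducible curve $C$ of
genus one. The quartic curve $\pi(C)$ is not planar, since $h^0(H-A)=0$ by
Lemma~\ref{vanishing}. It is therefore the complete intersection of the pencil of
quadrics $ea_0b$, $b\in H^0(B)$. Its arithmetic and geometric genus both equal
one, so it is smooth. Hence these quadrics are smooth along $\pi(C)$, and by
Bertini's theorem a general one is smooth everywhere.

Let $\lambda_0$ be the isomorphism of Lemma~\ref{adjugate} for some pair of bases.
Complete $a_0$ to a basis $\va$ such that $ea_0\lambda_0(a_1)$ is smooth, and put
$b_j:=\tau\lambda_0(a_j)$ with $\tau\in\CC^*$. For these bases
$\lambda=c\tau^{-2}\lambda_0$, where $c\ne0$ does not depend on $\tau$. Taking
$\tau^3=c$ we get
$$
\lambda(a_0)=b_0,\qquad\lambda(a_1)=b_1,\qquad S:=ea_0b_1\ \text{ is smooth}.
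$$

By (\ref{table}), the second row of $M(a_0)$ and the first row of $M(a_1)$ both
express $e''a_0a_1$ in terms of $\vb$. They agree by Lemma~\ref{trick}, so we may
name the entries as follows:
$$
M(a_0)=\begin{bmatrix} p & -F'\\ L'' & -L'\end{bmatrix},\qquad
M(a_1)=\begin{bmatrix} L'' & -L'\\ F'' & q\end{bmatrix}.
$$
By (\ref{dual}), the second row $(-L'',p)$ of $M(a_0)^*$ and the first row
$(q,L')$ of $M(a_1)^*$ both express $e'b_0b_1$ in terms of $\va$. Hence $p=L'$
and $q=-L''$. For $a=sa_0+ta_1$, the second formula in (\ref{dual}) now reads
\begin{align*}
e(sa_0+ta_1)(sb_0+tb_1)&=(sF'+tL')(sL''+tF'')-(sL'+tL'')^2\\
&=s^2Q_{21}+st\,Q_{22}+t^2Q_{12}.
\end{align*}
Comparing coefficients gives (\ref{rankone}).
\end{proof}

\section{Position of the cusps}\label{position}

Let $C_3$ be the common zero set of $Q_{12}$, $Q_{21}$, $Q_{22}$.

\begin{thm}\label{main}
Let $Y$ be a quartic with only rational double points, and let
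$\{P_1,\dots,P_6\}$ be a three-divisible set of cusps on $Y$.

If no three of the $P_i$ are collinear, then there are linear forms
$L',L'',F',F''$ and a smooth quadric $S$ such that $Y$ is given by
\begin{equation}\label{det}
\det\begin{bmatrix} S & Q_{12}\\ Q_{21} & Q_{22}-S\end{bmatrix}=0
\end{equation}
and $\{P_1,\dots,P_6\}=S\cap C_3$. There are two possibilities:
\begin{enumerate}
\item[\bf(I)] The four forms have no common zero, and $C_3$ is a twisted cubic.
\item[\bf(II)] The four forms have exactly one common zero $P$, and $P\notin Y$.
The curve $C_3$ is the union of three non-coplanar lines through $P$, each
containing exactly two cusps.
\end{enumerate}
If three of the $P_i$ are collinear, then $\{P_1,\dots,P_6\}$ is not an
intersection of quadrics, and we have:
\begin{enumerate}
\item[\bf(III)] $Y$ is given by {\rm(\ref{skew})} with independent linear forms,
and each of the skew lines $L'=F'=0$ and $L''=F''=0$ contains three of the $P_i$.
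\end{enumerate}
\end{thm}

\begin{proof}
Case (b) of Lemma~\ref{dichotomy} is (III). A quadric through three collinear
points contains their line. So it suffices to show that in case (a) we have
(\ref{det}), the equality $\{P_1,\dots,P_6\}=S\cap C_3$, and (I) or (II). We apply
Proposition~\ref{products}.

By (\ref{rankone}), the determinant vanishes on $Y$. If it were the zero
polynomial, the irreducible form $S$ would be proportional to $Q_{12}$ or to
$Q_{21}$. This is impossible, since $\va$ and $\vb$ are bases. Hence (\ref{det})
is an equation of $Y$. It follows that $S\cap C_3=Y\cap C_3$. The pencils have no
base points, so by (\ref{rankone}) the preimage of this set in $X$ is the zero set
of $e$. Thus $S\cap C_3=\{P_1,\dots,P_6\}$.

The $Q_{ij}$ are the pull-backs of the equations of the twisted cubic
$\Gamma=\{(s^3:s^2t:st^2:t^3)\}$ under the linear map $\rho:=(F':L':L'':F'')$.
Let $K$ be the common zero set of the four forms. If $K=\emptyset$, then $\rho$ is
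an isomorphism and we get (I).

Otherwise the image of $\rho$ lies in a plane, so it contains at most three points
of $\Gamma$. The set $C_3$ is the union of $K$ and of one linear space of
dimension $\dim K+1$ through $K$ for each of these points. Since $S\cap C_3$
consists of six points, $C_3$ contains no plane and is not a line. So $K$ is a
point $P$, and $C_3$ is a union of at most three lines through $P$. Each line
meets $S$ in at most two points. To reach six points there must be three lines,
each with two points of $S$, and $P\notin S$. Hence $P\notin Y$. The lines are not
coplanar, because no three points of $\Gamma$ are collinear. This is (II).
\end{proof}

\begin{cor}[{\cite[Cor.~4.1]{rams}}]
The quartics with a three-divisible set of cusps form an irreducible family.
\end{cor}

\begin{proof}
Consider the irreducible family of polynomials
$$
\frac1R\Big(\big((L')^3+F'R\big)\big((L'')^3+F''R\big)-(L'L''+\varepsilon R)^3\Big),
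$$
where the four linear forms, the quadratic form $R$ and $\varepsilon\in\CC$ vary.
For $\varepsilon=1$ this is the determinant (\ref{det}) with $S=R+L'L''$. For
$\varepsilon=0$ it is (\ref{skew}). By Theorem~\ref{main} the family contains all
the quartics in question. By \cite[Sect.~1.2 and~1.3]{br2}, its general member is
smooth apart from six cusps, and these form a three-divisible set.
\end{proof}

\section{Examples}\label{examples}

Examples of types (I) and (II) are given in \cite[Sect.~6]{rams}. Here we show
that type (III) cannot be omitted from the theorem.

\begin{example}[Configuration (III)]\label{counter}
Let $Y$ be defined by
$$
f:=x_1(x_2^3-x_0^3)+x_0(x_3^3-x_1^3).
$$
The partial derivatives of $f$ are
$$
x_3^3-x_1^3-3x_0^2x_1,\qquad x_2^3-x_0^3-3x_0x_1^2,\qquad 3x_1x_2^2,\qquad 3x_0x_3^2 .
$$
A singular point with $x_0x_1\ne0$ would satisfy $x_2=x_3=0$ and
$x_1^2+3x_0^2=x_0^2+3x_1^2=0$, which is impossible. So the singular points are the
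three points $(0:1:0:\omega)$ on $l':=\{x_0=x_2=0\}$ and the three points
$(1:0:\omega:0)$ on $l'':=\{x_1=x_3=0\}$, where $\omega^3=1$.

In the chart $x_1=1$ we have $f=x_2^3-x_0u$ with $u:=1+x_0^2-x_3^3$, and
$x_0,u,x_2$ are local coordinates at $(0:1:0:\omega)$. So this point is a cusp,
and $x_0$ vanishes to orders one and two on the two curves over it. The points on
$l''$ are symmetric. The planes $x_0=0$ and $x_1=0$ cut out $3l'+m$ and $3l''+m$,
where $m:=\{x_0=x_1=0\}$. With a suitable labelling we therefore have on $X$
$$
\operatorname{div}(x_0/x_1)=3l'-3l''+\sum_1^3(E_i'+2E_i'')-\sum_4^6(2E_i'+E_i'').
$$
Modulo three the right-hand side is $E'+2E''$. Hence the six cusps form a
three-divisible set of type (III).

Suppose that $Y$ had an equation (\ref{det}), for any linear forms and any quadric
$S$. Put $I:=(S,Q_{12},Q_{21},Q_{22})$. Then $f\in I^2$, so the scheme $W$ defined
by $I$ is supported in the cusps. In particular $\dim C_3\le1$. The $Q_{ij}$ are
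the maximal minors of
$$
\begin{bmatrix}F'&L'&L''\\ L'&L''&F''\end{bmatrix}.
$$
By the Hilbert--Burch theorem \cite[Thm~20.15]{eis}, the maximal minors of a
$2\times3$ matrix of linear forms on $\PP_3$ define a Cohen--Macaulay curve of
degree three whenever their zero set contains no surface. So $W$ has length six.

At a point of $W$ we have $xy-z^3\in I^2$ in suitable local coordinates.
Differentiating gives $I\supset(x,y,z^2)$. The inclusion is strict, because
$xy-z^3\notin(x,y,z^2)^2$. Thus $W$ is reduced and consists of all six cusps. But
every quadric through the cusps contains $l'$, a contradiction.
\end{example}

\begin{example}
Four three-divisible sets on Barth's quartics with eight cusps \cite{bar2} are
listed in \cite[Example~5.1]{rams}, where all four are said to be of type (II).
The last two are of type (III). One lies on the lines $x_1=x_3=0$ and $x_0=x_2=0$,
and the other on the lines $x_1=x_2=0$ and $x_0=x_3=0$.
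\end{example}

\begin{remark}
Type (III) is lost in Case~2 of the proof of \cite[Lemma~2.2]{rams}. There a fixed
line $l$ of $|A|$ is excluded by the inequality $A.l>0$, which is obtained by using
$H.l=4$ in place of $H.l=1$. In Example~\ref{counter} we have $A.l'=1-2=-1$.
\end{remark}

\end{document}
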